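\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\ot}{\otimes}
\newcommand{\ra}{\rightarrow}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fMgk}{\mathfrak{M}_{g,k}}
\newcommand{\fPic}{\mathfrak{P}ic}
\newcommand{\Mgk}{\overline{M}_{g,k}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
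\newcommand{\RR}{\mathbb{R}}
\newcommand{\wlog}{\omega^{\log}}

\begin{document}
\title{Moduli stacks of stable quasimaps to complete varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The space of maps from nonsingular curves to any smooth complete variety, projective or not, is shown to have a modular compactification which is a proper Deligne--Mumford stack with a perfect obstruction theory. There is no restriction on the genus, the number of markings, or the degree. For complete toric varieties we also give a version without rational tails, which extends the stable toric quasimaps of Ciocan-Fontanine and Kim. The compactifications parametrize maps to a smooth Artin stack that contains the target as an open substack. Some change of this kind is necessary: the original stacks of stable toric quasimaps are all of finite type if and only if the toric variety is projective.
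\end{abstract}
\subjclass[2020]{14D20, 14D23, 14M25, 14N35}
\maketitle

\section{Introduction}

The stack $M_{g,k}(X,\beta)$ of stable maps from nonsingular curves to a smooth projective variety $X$ has two standard compactifications with virtual classes. One is Kontsevich's stack $\Mgk(X,\beta)$, see \cite{FP}. The other, for toric $X$, is the stack $\cT_{g,k}(X,\beta)$ of stable toric quasimaps. Ciocan-Fontanine and Kim \cite{CK} proved that it is a proper Deligne--Mumford stack with a perfect obstruction theory.

These constructions have since been extended to GIT quotients of affine varieties \cite{CKM}, to orbifolds \cite{AV}, \cite{CCK}, and to semistable loci in quotient stacks with a projective good moduli space \cite{DI}. In each case an ample class bounds the number of components of the domain curve. On a nonprojective variety a sum of curves can be homologous to zero, and then there need not be such a bound. This happens on every nonprojective smooth complete toric variety.

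The purpose of this paper is to remove the projectivity hypothesis, and with it the toric one. To an arbitrary smooth complete variety $X$ we attach a smooth Artin stack $\fX$ which contains $X$ as a dense open substack and has a retraction $\fX\ra X$. For all $g$, $k$ and $\beta$ we then define an {\it open} substack of the stack of maps from prestable curves to $\fX$. Our main result, Theorem \ref{main}, proved in \S 3--5, is that this substack is a proper Deligne--Mumford stack with a perfect obstruction theory and evaluation maps to $X$. Its locus of nonsingular curves is exactly $M_{g,k}(X,\beta)$, with the usual obstruction theory. For toric $X$ the same theorem gives a second compactification, which has base points in place of rational tails. When $X$ is projective one may take $\fX=X$, and the two stacks become $\Mgk(X,\beta)$ and $\cT_{g,k}(X,\beta)$. We know of no earlier construction that applies to all smooth complete varieties, or to all toric ones.

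The starting point is that $X$ always carries line bundles $A_1,\dots,A_r$ whose torus bundle is quasi-affine. A family of stable maps of given class is therefore bounded as soon as the $A_i$ have nonnegative degree on all components. In a degeneration this fails, so we replace the limit of $A_i$ by its positive part $P_i\ra A_i$, as in a Zariski decomposition. Two facts make this useful. The positive part is characterized by inequalities on Euler characteristics of subcurves, and these are open conditions. Secondly, the total space of $\oplus A_i$ becomes quasiprojective after a blow-up that does not touch the torus bundle. The stack $\fX$ is the quotient of this blow-up by the torus.

The resulting integrals are introduced in \S 6. For nonprojective $X$ we do not prove that they are independent of the choices made, and we do not claim a splitting axiom. The last section shows that the change of target is needed. For a nonprojective toric variety, the quasimaps of \cite{CK} cannot give proper compactifications in all degrees and for all $k$, whatever open stability condition is imposed on them. We also observe there that Theorem \ref{main} fails for algebraic spaces.

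\subsection{Attributions}
Smooth varieties are torus quotients of quasi-affine ones by work of Borelli \cite{Bo} and Hausen \cite{Hau}. Lemma \ref{presentation} adapts an argument of Raynaud and Gruson \cite{RG}. Maps to a torus quotient stack with Kontsevich bubbling in the fibers were studied by Frenkel, Teleman and Tolland \cite{FTT}. Enlarging the target by blow-ups is an idea used, for a different purpose, by Di Lorenzo and Inchiostro \cite{DI}. The first inequality in Definition \ref{envelope} is the one that defines break divisors in degree $g$, see \cite{ABKS}. The proof of Lemma \ref{key} combines the quadratic minimization of Oda and Seshadri \cite{OS} with the degree one bubbles of Gieseker and Caporaso \cite{Ca}. Working over Picard stacks, and creating base points by Hartogs' theorem, are taken from \cite{CK}.

\section{Presentations of smooth complete varieties}

\subsection{The ambient stack}\label{ambient}
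We work over $\CC$. A variety is an integral separated scheme of finite type. Fix a smooth complete variety $X$.

Given line bundles $A_1,\dots,A_r$ on $X$, let $V$ be the total space of their direct sum, with the scaling action of $G=(\CC^*)^r$. Let $U\subset V$ be the locus where all $r$ coordinates are nonzero. A map from a scheme $S$ to $[V/G]$ consists of a map $f:S\ra X$, line bundles $P_1,\dots,P_r$ on $S$, and homomorphisms
$$t_i:P_i\ra f^*A_i .$$
It factors through the open substack $X=[U/G]$ exactly when all $t_i$ are isomorphisms. For $a\in\ZZ^r$ we put $P^a=\ot_iP_i^{a_i}$.

\begin{Def}
A {\rm presentation} of $X$ consists of line bundles $A_1,\dots,A_r$ with sections $s_1,\dots,s_r$, and a proper $G$-equivariant morphism $Y\ra V$, such that
\begin{enumerate}
\item either $r=0$, or the open sets $X_i=\{s_i\neq0\}$ are affine and cover $X$,
\item $Y$ is a smooth quasiprojective variety and $Y\ra V$ is an isomorphism over $U$.
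\end{enumerate}
We put $\fX=[Y/G]$. If $X$ is toric, the presentation is called {\rm toric} when the $X_i$ are invariant and $Y\ra V$ is a toric morphism of toric varieties.
\end{Def}

Thus $X$ is a dense open substack of $\fX$, and $\fX\ra[V/G]\ra X$ is a retraction. A presentation with $r=0$ exists precisely when $X$ is projective. It has $\fX=X$ and we call it {\it trivial}.

\begin{Lemma}\label{presentation}
Every smooth complete variety has a presentation. Every smooth complete toric variety has a toric presentation.
\end{Lemma}

\begin{proof}
Take a finite cover of $X$ by nonempty affine open sets $X_i$. The complement of $X_i$ has pure codimension one, so it is the zero set of a section $s_i$ of a line bundle $A_i$. The functions $s_i/t_i$ on $U$ have affine nonvanishing loci, which cover $U$. Hence $U$ is quasi-affine, and so it is a dense invariant open subset of a projective $G$-variety $Y_0$. It is also open in the complete $G$-variety
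$$\overline V=\PP(A_1\oplus\cO)\times_X\dots\times_X\PP(A_r\oplus\cO)\supset V.$$
We will resolve the birational map $Y_0\dashrightarrow\overline V$ by an invariant blow-up with center disjoint from $U$.

Cover $\overline V$ by finitely many invariant affine open sets $V_\alpha$. For each of them choose finitely many $G$-eigenfunctions generating its coordinate ring. Such a generator $\phi$ is a rational function on $Y_0$, and it gives invariant ideals
$$J_\phi=\{a\in\cO_{Y_0}\;|\;a\phi\in\cO_{Y_0}\},\qquad I_\phi=J_\phi+\phi J_\phi .$$
Let $\fb$ be the ideal of $Y_0\setminus U$ and let $\Gamma$ be the closure of $U$ in $Y_0\times\overline V$. The projection $\Gamma\ra Y_0$ is an isomorphism over $U$. Let $\Gamma_\alpha$ be the preimage of $V_\alpha$. A generator $\phi$ for $V_\alpha$ is regular on $U\cap V_\alpha$. Therefore on $\Gamma_\alpha$ the zero set of $J_\phi$ lies in that of $\fb$, and there is one integer $N$ with
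$$\fb^N\cO_{\Gamma_\alpha}\subset J_\phi\cO_{\Gamma_\alpha}$$
for all such $\alpha$ and $\phi$. Let $Y_1$ be the blow-up of $Y_0$ along $\prod_\phi(I_\phi+\fb^{N+1})$. It is a projective $G$-variety, isomorphic to $Y_0$ over $U$.

Let $y\in Y_1\setminus U$ and choose a valuation $\nu$ of the function field dominating $\cO_y$. Its center on $\Gamma$ lies in some $\Gamma_\alpha$. For each generator $\phi$ for $V_\alpha$ we have $\nu(\phi)\geq0$ and
$$\nu(I_\phi)\leq\nu(J_\phi)\leq N\nu(\fb)<(N+1)\nu(\fb).$$
The principal ideal $(I_\phi+\fb^{N+1})\cO_y$ is generated by an element of one of its two summands. By the inequality that element lies in $I_\phi$. Hence $I_\phi\cO_y=(1,\phi)J_\phi\cO_y$ is principal, and the fractional ideal $(1,\phi)\cO_y$ is invertible. This means that $\phi\in\cO_y$ or $\phi^{-1}\in\mathfrak m_y$, and $\nu(\phi)\geq0$ excludes the second case. So $Y_1\dashrightarrow\overline V$ is regular at $y$.

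Take an equivariant projective resolution of $Y_1$ which is an isomorphism over $U$, see \cite[Ch.~3]{Ko}, and let $Y$ be the preimage of $V$ in it. This is a presentation. If $X$ is toric with torus $T$, take for $X_i$ the charts of the maximal cones and run the argument with $T\times G$ in place of $G$.
\end{proof}

Fix a presentation. By \cite{Su} there is a $G$-linearized very ample line bundle $H$ on $Y$. Choose finitely many eigensections $y_\alpha$ which embed $Y$ in a projective space. On $\fX$ they are sections of bundles $H\ot P^{a(\alpha)}$. After changing the linearization we may fix an integer $m$ with
\begin{equation}\label{weights}
0<a_i(\alpha)<m\quad\text{for all $i$ and $\alpha$.}
\end{equation}

\subsection{The toric case}\label{toric}
Let $X$ be toric, with fan $\Sigma$ and torus $T$. It is an open substack of the stack $[\CC^{\Sigma(1)}/\GG]$, where $\GG$ is the kernel of $(\CC^*)^{\Sigma(1)}\ra T$, see \cite[Ch.~5]{CLS}. A {\it toric quasimap to $X$} is a map from a prestable pointed curve to this stack such that the points not mapping to $X$ are finite in number, nonsingular and unmarked. This is the notion of \cite{CK}, without its stability condition.

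Fix a toric presentation, and let $\Sigma'$ be the fan of $Y$. Put
$$\fY=[\CC^{\Sigma'(1)}/\GG'],\qquad\GG'=\ker\big((\CC^*)^{\Sigma'(1)}\ra T\times G\ra T\big).$$
The group $\GG'$ is a torus. A map to $\fY$ is a collection of line bundles $L_\rho$ with sections $z_\rho$, $\rho\in\Sigma'(1)$, together with compatible trivializations indexed by the characters of $T$.

The stack $\fX$ is open in $\fY$, with complement of codimension at least two. Line bundles and sections on $\fX$ therefore extend uniquely to $\fY$. In particular $A_i$, $P_i$, $t_i$, $H$ and $y_\alpha$ are defined on $\fY$, and $\fX\ra X$ extends to $\fY\ra[\CC^{\Sigma(1)}/\GG]$. The product $\prod t_i$ vanishes exactly on the invariant divisors of $Y$ which miss $U$. Hence
\begin{equation}\label{openpart}
\{\textstyle\prod t_i\neq0\}=[\CC^{\Sigma(1)}/\GG]\subset\fY,\qquad [\CC^{\Sigma(1)}/\GG]\cap\fX=X .
\end{equation}

Let $\sigma\in\Sigma'$ be a maximal cone. Some power of $H$ has a section which vanishes outside the chart $Y_\sigma$, but not identically on the closed orbit of $Y_\sigma$. One of its $(T\times G)$-eigencomponents has the same properties. After replacing $H$ by a power, we may thus assume that for each $\sigma$ one of the $y_\alpha$ is a monomial
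\begin{equation}\label{monomial}
\prod_{\rho\not\subset\sigma}z_\rho^{b_\rho},\qquad b_\rho>0 .
\end{equation}
Since $\Pic(Y_\sigma)=0$, the bundles $L_\rho$ with $\rho\not\subset\sigma$ and the $P_i$ generate $\Pic(\fY)$.

\section{Moduli of stable quasimaps to $X$}

We treat two settings together, labelled as in the theory of $\epsilon$-stability \cite{CKM}.
\begin{itemize}
\item {\it Setting $\infty$}: $X$ and its presentation are arbitrary, $g,k\geq0$, and $\fY:=\fX$.
\item {\it Setting $0+$}: $X$ and its presentation are toric, $2g-2+k\geq0$, and $\fY$ is as in \S\ref{toric}.
\end{itemize}
Let $\beta\in H_2(X,\ZZ)$. A map $u:C\ra\fY$ is {\it of class $\beta$} if $u_*[C]$ is the image of $\beta$ in $H_2(\fY,\ZZ)$. The degree on $C$ of any line bundle on $\fY$ is then the degree on $\beta$ of its restriction to $X$. We omit $u^*$ from the notation. In particular $\deg P_i=\deg A_i=\beta\cdot A_i$.

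\subsection{Definition and first properties}
Let $C$ be a connected nodal projective curve. A {\it subcurve} $Z$ is a union of irreducible components, possibly empty or disconnected. We write $Z^c$ for the union of the other components. For a line bundle $P$ on $C$ put
$$\chi_P(Z)=\chi(P|_Z),\qquad\chi'_P(Z)=\chi_P(Z)-\#(Z\cap Z^c)=\chi_P(C)-\chi_P(Z^c).$$

\begin{Def}\label{envelope}
A homomorphism $t:P\ra A$ of line bundles on $C$ is an {\rm envelope} if
\begin{itemize}
\item[(E1)] $\chi_P(Z)\geq1$ for every nonempty subcurve $Z$,
\item[(E2)] $\chi'_P(Z)\leq0$ for every subcurve $Z$ on which $t$ vanishes identically.
\end{itemize}
\end{Def}

By a {\it contraction} $C'\ra C$ we mean a composition of maps, each of which collapses one smooth rational component meeting the rest of the curve in one or two points.

\begin{Lemma}\label{invariance}
A homomorphism on $C$ is an envelope if and only if its pull-back by a given contraction $C'\ra C$ is an envelope.
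\end{Lemma}

\begin{proof}
We may assume that one component $E$ is collapsed. Let $Z\subset C$ be a subcurve, and suppose that its strict transform $Z'$ meets $E$ in $j$ points. Then $\chi_P(Z'\cup E)=\chi_P(Z')+1-j$. Also $\chi_P(Z)$ equals $\chi_P(Z')-1$ if $j=2$, and $\chi_P(Z')$ otherwise. This gives the first of the formulas
$$\chi_P(Z)=\min\{\chi_P(Z'),\chi_P(Z'\cup E)\},$$
$$\chi'_P(Z)=\max\{\chi'_P(Z'),\chi'_P(Z'\cup E)\},$$
and the second follows by taking complements. Since $\chi_P(E)=1$, the first formula settles (E1). The second shows that (E2) passes from $C$ to $C'$. For the converse, let $t$ vanish on $Z$. If $j>0$ then $t$ vanishes on both $Z'$ and $Z'\cup E$, and if $j=0$ then $\chi'_P(Z)=\chi'_P(Z')$.
\end{proof}

Condition (E1) requires $\deg P\geq g$, so we first twist by line bundles $F_1,\dots,F_r$ on $C$. Write $\wlog=\omega_C(p_1+\dots+p_k)$.
\begin{itemize}
\item If $2g-2+k>0$, let $\overline\omega$ be the pull-back of $\wlog$ from the Deligne--Mumford stabilization of $(C,p_1,\dots,p_k)$. Put $F_i=\overline\omega^{\,c}$ for all $i$.
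\item If $2g-2+k\leq0$ and some $\beta\cdot A_i$ is positive, renumber so that $\beta\cdot A_1>0$. Put $F_1=\cO_C$ and $F_i=P_1^c$ for $i>1$.
\end{itemize}
In both cases we fix an integer $c\geq1$ so large that
\begin{equation}\label{large}
\deg(P_i\ot F_i)\geq g\quad\text{for all }i.
\end{equation}
In the second case this is possible because $g\leq1$.

\begin{Def}\label{stable}
A {\rm stable quasimap} is a prestable $k$-pointed curve of genus $g$ with a map $u:C\ra\fY$ of class $\beta$, satisfying
\begin{enumerate}
\item (nondegeneracy) the {\rm base points}, that is, the points not mapping to $\fX$, are finite in number, nonsingular and unmarked,
\item (positivity) $t_i:P_i\ot F_i\ra A_i\ot F_i$ is an envelope for every $i$,
\item (stability) with $\cL=H\ot\bigotimes_i(P_i\ot F_i)^m$, the bundle $\wlog\ot\cL^\epsilon$ is ample, for $\epsilon=3$ in setting $\infty$ and for all rational $\epsilon>0$ in setting $0+$.
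\end{enumerate}
A family is stable if all of its geometric fibers are. We write $\cQ^\infty_{g,k}(X,\beta)$ and $\cQ^{0+}_{g,k}(X,\beta)$ for the moduli stacks, and $\cQ$ for either of them.
\end{Def}

Nondegeneracy is vacuous in setting $\infty$, and positivity is vacuous if $r=0$. One case has been left out: $r>0$, $2g-2+k\leq0$, and $\beta\cdot A_i\leq0$ for all $i$. There we put $\cQ=\emptyset$.

\begin{Lemma}\label{nef}
Let $u$ satisfy nondegeneracy and positivity, and let $E$ be a component of $C$.
\begin{enumerate}
\item $\deg\cL|_E\geq0$.
\item The degrees on $E$ of the $P_i$, of $H$, and in setting $0+$ of the $L_\rho$, are bounded in terms of the presentation and of $g,k,\beta,c$.
\item If $E\cong\PP^1$ and $\deg\cL|_E=0$, then all these bundles are trivial on $E$, and $u|_E$ is a constant map to $\fX$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (E1) each $P_i\ot F_i$ has nonnegative degree on every component. Hence so does each $F_i$. Some $y_\alpha$ is nonzero at the generic point of $E$, so $H\ot P^a$ has nonnegative degree on $E$ for $a=a(\alpha)$. Now
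$$\cL=(H\ot P^a)\ot\bigotimes_i(P_i\ot F_i)^{m-a_i}\ot\bigotimes_iF_i^{a_i},$$
and all exponents are positive by (\ref{weights}). This proves (1). It also shows that the degrees on $E$ of $H\ot P^a$, $P_i\ot F_i$ and $F_i$ lie between $0$ and $\deg\cL|_E$. The latter is at most the total degree of $\cL$, which is fixed.

In setting $0+$, take for $y_\alpha$ the monomial (\ref{monomial}) of a chart containing the image of the generic point of $E$. Then the $L_\rho$ with $\rho\not\subset\sigma$ also have degrees between $0$ and $\deg\cL|_E$. Together with the $P_i$ they generate $\Pic(\fY)$. This proves (2).

In (3) all these degrees vanish. So the sections $y_\alpha$, and in setting $0+$ the sections $z_\rho$, are constant on $E$.
\end{proof}

\begin{Lemma}\label{smoothcurves}
The open substack of $\cQ$ where $C$ is nonsingular is $M_{g,k}(X,\beta)$ in setting $\infty$. In setting $0+$ it is the stack of toric quasimaps to $X$ of class $\beta$ with nonsingular domain, which are nonconstant if $2g-2+k=0$.
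\end{Lemma}

\begin{proof}
This is clear for $r=0$, so let $r>0$. Since $\chi'_P(C)=\chi_P(C)$, an envelope is never identically zero. If $C$ is nonsingular, $t_i$ is thus a nonzero section of a line bundle of degree zero, and it vanishes nowhere. So $u$ is a map to $X$, respectively a toric quasimap to $X$ by (\ref{openpart}). Conversely, such a map or quasimap satisfies positivity by (\ref{large}).

If $2g-2+k>0$, stability is automatic. Suppose that $2g-2+k\leq0$. If $\beta\cdot A_1>0$, then $u$ is nonconstant and $\deg\cL>0$, so $u$ is stable in both senses. Finally let all $\beta\cdot A_i\leq0$, and let the generic point of $C$ map to $X_i$. Then $s_i$ vanishes nowhere on $C$, so $u$ maps $C$ to the affine variety $X_i$ and is constant. Both stacks are empty in this case.
\end{proof}

\subsection{The moduli stack}

\begin{Thm}\label{main}
Let $X$ be a smooth complete variety with a presentation, let $g,k\geq0$, and let $\beta\in H_2(X,\ZZ)$. Then $\cQ^\infty_{g,k}(X,\beta)$ is a proper Deligne--Mumford stack, open in the stack of maps from prestable curves to $\fY$. It has evaluation maps to $X$ and a perfect obstruction theory of virtual dimension
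$$(1-g)(\dim X-3)+k+\int_\beta c_1(T_X).$$
It contains $M_{g,k}(X,\beta)$ as an open substack, on which the obstruction theory is the usual one.

If $X$ and the presentation are toric and $2g-2+k\geq0$, the same statements hold for $\cQ^{0+}_{g,k}(X,\beta)$.
\end{Thm}

By Lemma \ref{presentation} the theorem applies to every smooth complete variety. For the trivial presentation of a projective $X$ we have $\cL=H$, and Definition \ref{stable} gives
$$\cQ^\infty_{g,k}(X,\beta)=\Mgk(X,\beta),\qquad\cQ^{0+}_{g,k}(X,\beta)=\cT_{g,k}(X,\beta).$$

Markings are not base points, so evaluation at a marking, followed by $\fX\ra X$, defines maps $ev_j:\cQ\ra X$. The inclusion of $M_{g,k}(X,\beta)$ follows from Lemma \ref{smoothcurves}. Properness and the Deligne--Mumford property are proved in \S 4, and the obstruction theory is treated in \S 5. The remaining statement is part of the next proposition.

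\begin{Prop}\label{finitetype}
The stack $\cQ$ is open in the stack of maps from prestable curves to $\fY$. It is an Artin stack of finite type, with separated diagonal and affine stabilizers.
\end{Prop}

\begin{proof}
Let $\fPic\ra\fMgk$ be the relative Picard stack over the stack of prestable curves. A map to $\fY$ is given by finitely many line bundles and sections. In setting $0+$ these are the $L_\rho$ and $z_\rho$. In setting $\infty$ they are $H$, the $P_i$ and the $y_\alpha$, subject to the locally closed condition that the $y_\alpha$ have no common zero and the resulting map factors through $[Y/G]$. The stack of maps is therefore representable, separated and of finite type over a fibered power of $\fPic$.

The class is locally constant and nondegeneracy is open. The envelope conditions depend only on the dual graph, the multidegree, and the set of components where $t$ vanishes, so they are constructible. To see that they are stable under generization, take a family over a discrete valuation ring. The closures of a subcurve $Z$ of the generic fiber and of $Z^c$ are flat, and they cut out complementary subcurves of the special fiber. Thus $\chi_P$ and $\chi'_P$ are preserved, and if $t$ vanishes on $Z$ then it vanishes on the closure. So positivity is open. Since $\cL$ is nef, stability in setting $0+$ says that $\wlog$ is nef and $\wlog\ot\cL^3$ is ample. Hence stability is open in both settings.

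The ample bundle $\wlog\ot\cL^3$ has fixed degree, which bounds the number of components of $C$. By Lemma \ref{nef} only finitely many multidegrees occur. So $\cQ$ lies over an open substack of finite type in the power of $\fPic$, and is of finite type.

An automorphism of a stable quasimap induces an automorphism of $C$ that preserves the ample bundle $\wlog\ot\cL^3$. Such automorphisms of $C$ form a linear algebraic group, and the automorphisms acting trivially on $C$ form a subgroup of a torus. So the stabilizers are affine.
\end{proof}

\section{Properness}

We verify the valuative criteria \cite[Ch.~7]{LMB}. Let $R$ be a complete discrete valuation ring over $\CC$ with algebraically closed residue field, uniformizer $\varpi$ and fraction field $K$. We replace $R$ by finite extensions without further mention.

\subsection{Models}
Let $C_K$ be a prestable pointed curve over $K$. We assume that its components, its nodes and their branches are defined over $K$. A {\it model} is a prestable pointed curve $\cC$ over $R$ with generic fiber $C_K$. A {\it domination} is a morphism of models which is the identity on $C_K$. A {\it tail} of a pointed curve is a connected unmarked subcurve of genus zero that meets its complement in one point. A curve or a model is {\it semistable} if $\wlog$ is nef on all fibers. A semistable curve has no tails.

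The following facts are standard consequences of semistable reduction.

\begin{Lemma}\label{models}
\begin{enumerate}
\item Models exist. A domination $\kappa$ satisfies $\kappa_*\cO=\cO$ and restricts to a contraction of special fibers.
\item If $\cZ\ra\cC$ is proper, a section over $C_K$ extends to a map $\cC'\ra\cZ$ for some domination $\cC'\ra\cC$. In particular, any two models are dominated by a third.
\item If $C_K$ is semistable, the tails in the special fiber of a model can be contracted to nonsingular unmarked points, and this gives a semistable model. Every domination onto a semistable model factors through this contraction.
\item Let $\cC$ be semistable and let $\cZ\ra\cC$ be proper. Suppose that a section is given over $C_K\setminus B$, where $B$ is a finite set of nonsingular unmarked points. Then on some semistable model dominating $\cC$, the section extends to an open set which is disjoint from $B$ and contains all nodes, markings and generic points of the special fiber.
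\end{enumerate}
\end{Lemma}

\begin{proof}
For (1) and (2), normalize $C_K$ and mark the branches of its nodes, as in \cite[\S 4.2]{FP}. After base change, every proper flat model of a nonsingular pointed curve is dominated by a prestable one \cite{Liu}. For (2) we apply this to the closure of the section. The resulting maps agree along the two branches of a node because $\cZ$ is separated, so they glue. The normalization of a model has only $A_n$ singularities, which are rational. Hence the fibers of a domination are connected of genus zero.

In (3), the contraction is obtained by adding sections through all other components and stabilizing \cite{Kn}. Suppose that a domination onto a semistable model did not collapse some tail. Among the surviving components of the tail take one farthest from the attaching point. Its image has at most one special point, a contradiction.

For (4), extend the section to $C_K$ by properness, add $B$ to the markings, and apply (2). Then forget the new markings and contract the tails. Take the complement of the closure of $B$ and of the images of the tails.
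\end{proof}

A domination between semistable models is an isomorphism over nonsingular unmarked points, since a fiber of positive dimension would be a tail.

In setting $0+$ we also use {\it Hartogs' principle}: a map to $\fY$ or to $[\CC^{\Sigma(1)}/\GG]$ extends uniquely across a nonsingular closed point of the special fiber, and so does an isomorphism between two such maps. Indeed, the data consist of line bundles and sections on a punctured regular surface.

Call a family over $R$ {\it prestable} if it satisfies nondegeneracy and positivity, and if in setting $0+$ its model is semistable. The bundles $F_i$ are compatible with dominations. By Lemma \ref{invariance}, prestable families therefore pull back to prestable families under dominations, provided that in setting $0+$ the new model is semistable.

\begin{Lemma}\label{stabilization}
A prestable family with stable generic fiber is the pull-back of a stable family by a domination. This stable family is unique up to an isomorphism which is the identity over $K$.
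\end{Lemma}

\begin{proof}
On each component of the special fiber where $\cL$ has positive degree, choose three nonsingular unmarked points, and extend them to sections. With these extra markings the generic fiber is a stable pointed curve. Stabilization \cite{Kn} is thus a domination $\kappa$. It collapses only subcurves of genus zero on which $\cL$ has degree zero. By Lemma \ref{nef}(3) our line bundles are trivial on these subcurves, and $u$ is constant there with value in $\fX$. So the bundles and sections descend along $\kappa$.

The descended family is nondegenerate, and it satisfies positivity by Lemma \ref{invariance}. Each component of its special fiber either has $\deg\cL>0$, or carries no extra marking and has $\deg\wlog>0$. In setting $0+$ the model is still semistable. Hence the family is stable.

For uniqueness, note that a domination onto a stable family collapses no component with $\deg\cL>0$. Its target, with the images of the extra markings, is a stable pointed curve. So it coincides with $\kappa$, and the bundles and sections are recovered by push-forward.
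\end{proof}

The main step is the next lemma. We prove it in \S\ref{proofkey}.

\begin{Lemma}\label{key}
Let $A$ be a line bundle on a model $\cC$, and let $t:P_K\ra A_K$ be an envelope on $C_K$.
\begin{enumerate}
\item There is at most one extension of $P_K$ to a line bundle $P$ on $\cC$ such that $t$ extends to $P\ra A$ and is an envelope on the special fiber.
\item Such an extension exists after pull-back by a domination which only inserts chains of rational curves at nodes of the special fiber.
\end{enumerate}
\end{Lemma}

\subsection{Separatedness}
Take two stable families over $R$ with the same generic fiber. By Lemma \ref{models} we can pull them back to prestable families on one model $\cC$. Let $O\subset\cC$ be the complement of their base loci. In setting $\infty$ we have $O=\cC$. In setting $0+$ the complement of $O\cup C_K$ is a finite set of nonsingular points.

The two maps $O\ra X$ agree over $K$, so they agree. In setting $0+$ the two underlying toric quasimaps to $X$ then agree on $\cC$, by Hartogs' principle. In both settings the two families thus have the same bundles $A_i$.

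They have the same $F_1$, so by Lemma \ref{key}(1) they have the same $P_1$ and $t_1$. Then they have the same $F_i$ for all $i$, and the lemma shows that all $P_i$ and $t_i$ agree. Over $O$ the two families are now sections of one $Y$-bundle. These sections agree over $K$, hence on $O$. In setting $0+$ Hartogs' principle extends the identification to $\cC$. By Lemma \ref{stabilization} the two stable families are isomorphic.

So $\cQ$ is separated. Its stabilizers are proper and affine, hence finite. As we are in characteristic zero, $\cQ$ is Deligne--Mumford.

\subsection{Completeness}
Let a stable quasimap over $K$ be given. In setting $0+$ all models below are semistable.

We first extend the underlying map to $X$. In setting $\infty$ this is Lemma \ref{models}(2) with $\cZ=\cC\times X$, and it uses the completeness of $X$. In setting $0+$ we use Lemma \ref{models}(4) with the same $\cZ$, where $B$ is the set of base points. Gluing with the data on $C_K$ and applying Hartogs' principle gives a family of toric quasimaps to $X$. In both cases the $A_i$ are now extended.

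Next we apply Lemma \ref{key}(2) to $P_i\ot F_i\ra A_i\ot F_i$ for $i=1,\dots,r$ in turn. At each step $F_i$ has already been extended. By Lemma \ref{invariance}, later steps preserve the envelopes already constructed. This extends all $P_i$ and $t_i$ to a model $\cC$, and positivity holds.

It remains to lift from $[V/G]$ to $\fX$. In setting $\infty$ we apply Lemma \ref{models}(2) to
$$\cZ=\cC\times_{[V/G]}\fX ,$$
which is proper over $\cC$ because $Y\ra V$ is proper.

In setting $0+$ this $\cZ$ is defined away from the base locus of the toric quasimap to $X$. That locus avoids the nodes and markings, and it is finite over $R$. We compactify $\cZ$ over $\cC$ in any way and apply Lemma \ref{models}(4). This gives a map to $\fX$ on an open set containing the nodes, markings and generic points of the special fiber. It glues with the given map $C_K\ra\fY$, and then extends to the whole model by Hartogs' principle. The bundles $A_i,P_i$ and the sections $t_i$ of the extension agree with those constructed above outside finitely many nonsingular points, hence everywhere.

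In both settings we have a prestable family, and Lemma \ref{stabilization} makes it stable. Together with Proposition \ref{finitetype}, this proves that $\cQ$ is proper.

\subsection{Proof of Lemma \ref{key}}\label{proofkey}
A node of the special fiber is {\it persistent} if it is the limit of a node of $C_K$. After inserting chains, we may assume that all other nodes have local equation $xy=\varpi$. This is harmless for (1), by Lemma \ref{invariance} and the projection formula. The normalization $\widetilde\cC$ of $\cC$ is then regular. Its special fiber is that of $\cC$ with the persistent nodes separated. Let $C_v$, $v\in I$, be the components of this fiber. We identify subsets of $I$ with subcurves. The two branches $b,b'$ of a persistent node are sections of $\widetilde\cC$, and they meet components $v(b),v(b')\in I$.

\medskip
{\it Uniqueness.} Let $P$ and $P'$ be two extensions. On $\widetilde\cC$ we have $P'=P(\sum n_vC_v)$ for some $n\in\ZZ^I$. Both bundles descend to $\cC$, so $n_{v(b)}=n_{v(b')}$ at each persistent node.

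Suppose that $\max n>0$, and let $Z$ be the subcurve where the maximum is attained. Since $t$ is regular on $P'$, the map $t:P\ra A$ vanishes on $Z$. No node in $Z\cap Z^c$ is persistent, and each of them lowers the degree on $Z$ by at least one in passing from $P$ to $P'$. Hence
$$1\leq\chi_{P'}(Z)\leq\chi'_P(Z)\leq0,$$
which is absurd. By symmetry $n=0$.

\medskip
{\it Existence.} Choose any extension $\widetilde P$ of the pull-back of $P_K$ to $\widetilde\cC$, and put $\widetilde P_n=\widetilde P(\sum n_vC_v)$ for $n\in\ZZ^I$. Let $h_v\in\ZZ\cup\{\infty\}$ be the order of $t$ along $C_v$, as a rational section of $A\ot\widetilde P^{-1}$. Then $t$ is regular on $\widetilde P_n$ exactly when $n\leq h$, and it vanishes on $C_v$ exactly when $n_v<h_v$.

For $Z\subset I$ let $\widetilde\chi_n(Z)$ be the Euler characteristic of $\widetilde P_n$ on $\bigcup_{v\in Z}C_v\subset\widetilde\cC$. Let $\delta(Z)$ be the number of nonpersistent nodes joining $Z$ to $Z^c$. The function $\widetilde\chi_0-\delta/2$ is additive, so we can write
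$$\widetilde\chi_0(Z)-\tfrac12\delta(Z)=\sum_{v\in Z}\lambda_v .$$
At each node of $C_K$ choose a basis of the fiber of $P_K$. For a branch $b$ of that node, $\widetilde P_n|_b$ is a lattice $\varpi^{-\ell_b(n)}R$ in the fiber, where $\ell_b(n)=\ell_b(0)+n_{v(b)}$.

Fix $0<\eta<1/|I|$. On the polyhedron $\Pi=\{n\in\RR^I\;|\;n\leq h\}$ consider the convex function
$$\Psi(n)=\frac12\sum(n_v-n_{v'})^2+\sum\max\{\ell_b(n),\ell_{b'}(n)\}+\sum_{v\in I}(\eta-\lambda_v)n_v .$$
The first sum runs over the nonpersistent nodes, with $v,v'$ the components through the node. The second runs over the persistent nodes.

\medskip
{\it Step 1: the sublevel sets of $\Psi$ are bounded.} Otherwise one of them, being closed and convex, contains a ray with direction $x\neq0$. The quadratic term forces $x$ to be constant on each connected component of $\widetilde\cC$. Thus for $s>0$ the sets
$$Z_s^+=\{v\;|\;x_v\geq s\},\qquad Z_s^-=\{v\;|\;x_v\leq-s\}$$
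are limits of subcurves of $C_K$. Also $x_v>0$ implies $h_v=\infty$, so $t$ vanishes on the subcurve of $C_K$ corresponding to $Z_s^+$.

Let $Z$ be the limit of a subcurve of $C_K$. Then $\sum_{v\in Z}\lambda_v$ is the Euler characteristic of $P_K$ on the normalization of that subcurve. Subtracting the number of nodes of $C_K$ with both branches on it gives $\chi_{P_K}(Z)$. Subtracting instead the number with at least one branch on it gives $\chi'_{P_K}(Z)$. The slope of $\Psi$ far out on the ray is
$$\sum\max\{x_{v(b)},x_{v(b')}\}+\sum_v(\eta-\lambda_v)x_v,$$
and by these two formulas it equals
$$\int_0^\infty\Big(\big(\eta|Z_s^+|-\chi'_{P_K}(Z_s^+)\big)+\big(\chi_{P_K}(Z_s^-)-\eta|Z_s^-|\big)\Big)\,ds .$$
Since $t$ is an envelope on $C_K$, each of the two terms is positive whenever its set is nonempty. So the slope is positive, a contradiction.

\medskip
{\it Step 2: the minimum.} By Step 1 there is an $n$ minimizing $\Psi$ on $\Pi\cap\ZZ^I$. Call a branch $b$ {\it upper} if $\ell_b(n)\geq\ell_{b'}(n)$. Let $\mu^-(Z)$ be the number of persistent nodes with all upper branches on $Z$, and let $\mu^+(Z)$ be the number with at least one upper branch on $Z$. Expanding the squares gives
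\begin{align*}
\Psi(n-1_Z)-\Psi(n)&=\widetilde\chi_n(Z)-\mu^-(Z)-\eta|Z|,\\
\Psi(n+1_Z)-\Psi(n)&=-\widetilde\chi_n(Z)+\delta(Z)+\mu^+(Z)+\eta|Z| .
\end{align*}
Since $0<\eta|Z|<1$ for nonempty $Z$, minimality yields
\begin{align}
\widetilde\chi_n(Z)-\mu^-(Z)&\geq1&&\text{if }Z\neq\emptyset,\label{min1}\\
\widetilde\chi_n(Z)-\delta(Z)-\mu^+(Z)&\leq0&&\text{if $n_v<h_v$ for all $v\in Z$.}\label{min2}
\end{align}

\medskip
{\it Step 3: gluing.} Consider a persistent node with $s=\ell_b(n)-\ell_{b'}(n)>0$. Blow up the closed point of the section $b$, and then that of its strict transform, $s$ times in all. Let $E_1,\dots,E_s$ be the exceptional curves, and twist the pull-back of $\widetilde P_n$ by $-\sum_jjE_j$. The degree on $C_{v(b)}$ drops by one. The degree on $E_s$ is one, and on the other $E_j$ it is zero. The map $t$ stays regular. The lattice along $b$ is multiplied by $\varpi^s$, so it now equals the lattice along $b'$.

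After doing this at all such nodes we glue the branches again. We obtain a domination $\cC'\ra\cC$ of the required kind, and an extension $t:P\ra A$ on $\cC'$.

Let $Z'$ be a subcurve of the special fiber $C'_0$, and let $Z\subset I$ be the set of its old components. On the union of these components, $P$ has Euler characteristic $\widetilde\chi_n(Z)-\mu^-(Z)$. Each connected piece of a new chain contained in $Z'$ adds one plus its degree, minus the number of points where it meets $Z$. This is nonnegative, because only a whole chain can meet $Z$ twice and a whole chain has degree one. Thus
\begin{equation}\label{compare}
\chi_P(Z')\geq\widetilde\chi_n(Z)-\mu^-(Z),
\end{equation}
with equality for $Z'=C'_0$. Condition (E1) follows from (\ref{min1}) if $Z\neq\emptyset$. It is clear if $Z'$ lies in the new chains.

Applying (\ref{compare}) to the complement of $Z'$ gives
\begin{align*}
\chi'_P(Z')&\leq\big(\widetilde\chi_n(I)-\mu^-(I)\big)-\big(\widetilde\chi_n(Z^c)-\mu^-(Z^c)\big)\\
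&=\widetilde\chi_n(Z)-\delta(Z)-\mu^+(Z).
\end{align*}
If $t$ vanishes on $Z'$, this is nonpositive by (\ref{min2}). So (E2) holds. \qed

\section{Virtual smoothness}

\subsection{The obstruction theory}
Write $\fY=[W/\mathbb K]$, where $(W,\mathbb K)$ is $(Y,G)$ in setting $\infty$ and $(\CC^{\Sigma'(1)},\GG')$ in setting $0+$. In both cases $W$ is smooth and $\mathbb K$ is a torus, say of rank $s$. A quasimap is a $\mathbb K$-bundle on $C$ with a section of the associated $W$-bundle. We have forgetful maps
$$\cQ\ra\fPic^s\ra\fMgk .$$

Let $\pi$ be the projection from the universal curve to $\cQ$, and let $T_W$ also denote the pull-back of the vertical tangent bundle by the universal section. A stack of sections of a smooth morphism to a family of curves has a canonical relative perfect obstruction theory, see \cite[\S 6]{BF}, \cite[\S 4]{CKM} and \cite{We}. For $\cQ\ra\fPic^s$ it is $(R^\bullet\pi_*T_W)^\vee$. The map $\fPic^s\ra\fMgk$ is smooth, with relative tangent complex $R^\bullet\pi_*\cO^{\oplus s}[1]$. As in \cite[\S 5.3]{CK}, the obstruction theory relative to $\fMgk$ is therefore
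\begin{equation}\label{obstruction}
(R^\bullet\pi_*u^*\mathbb T_\fY)^\vee,\qquad\mathbb T_\fY=[\cO^{\oplus s}\ra T_W],
\end{equation}
where the tangent complex $\mathbb T_\fY$ sits in degrees $-1$ and $0$.

At a point of $\cQ$, the complex $R\Gamma(C,u^*\mathbb T_\fY)$ has cohomology in degrees $-1,0,1$. The group in degree $-1$ is the space of infinitesimal automorphisms acting trivially on $C$, and it vanishes because $\cQ$ is Deligne--Mumford. So (\ref{obstruction}) is perfect. Since $\fMgk$ is smooth, it induces an absolute perfect obstruction theory and a virtual class $[\cQ]^{\mathrm{vir}}$.

\subsection{Comparison with maps}
The restriction of $\mathbb T_\fY$ to the open substack $X$ is $T_X$. Hence on the locus of maps to $X$, the complex (\ref{obstruction}) is the usual $(R^\bullet\pi_*u^*T_X)^\vee$. For the same reason $u^*\mathbb T_\fY$ has rank $\dim X$ and degree $\int_\beta c_1(T_X)$ at every point of $\cQ$. Riemann--Roch gives the virtual dimension, and the proof of Theorem \ref{main} is complete.

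\section{Quasimap integrals}

\subsection{Descendent integrals}
Let $\psi_j$ be the cotangent class at the $j$-th marking. By Theorem \ref{main}, every smooth complete variety with a presentation has well-defined integrals
$$\int_{[\cQ]^{\mathrm{vir}}}\prod_{j=1}^k\psi_j^{n_j}ev_j^*(\gamma_j)\in\QQ,\qquad\gamma_j\in H^*(X,\QQ).$$
A priori they depend on the presentation and on the twists $F_i$.

\subsection{Where the new stacks agree with the old ones}
The modification affects only those curves on which the $A_i\ot F_i$ fail to be positive.

\begin{Prop}\label{agree}
For a stable quasimap, all $t_i$ are isomorphisms if and only if all $A_i\ot F_i$ satisfy {\rm (E1)}.
\end{Prop}

\begin{proof}
One direction is clear. For the other, let $Z$ be the union of the components where $t_i$ vanishes identically. The bundle $A_i\ot P_i^{-1}$ has total degree zero. Its section $t_i$ shows that it has degree at least $\#(Z\cap Z^c)$ on $Z^c$. Therefore
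$$\chi'_{P_i\ot F_i}(Z)\geq\chi_{A_i\ot F_i}(Z).$$
By (E2) and the hypothesis, $Z$ is empty. Then $t_i$ has no zeros, for degree reasons.
\end{proof}

For example, suppose that $2g-2+k>0$, that $X$ is projective, and that the $A_i$ are ample. On a connected subcurve of arithmetic genus $p\geq1$, the degree of $\overline\omega$ is at least $\max\{1,2p-2\}\geq p$. So the hypothesis of the proposition always holds. In this case $\cQ^\infty_{g,k}(X,\beta)=\Mgk(X,\beta)$ and $\cQ^{0+}_{g,k}(X,\beta)=\cT_{g,k}(X,\beta)$ for every choice of $Y$ and $c$. The integrals are then the Gromov--Witten invariants and the quasimap integrals of \cite{CK}.

\section{Projectivity and the original moduli problem}

\subsection{A characterization of projective toric varieties}
Let $X$ be a smooth complete toric variety of Picard number $\varrho$, with invariant divisors $D_\rho$. The stack $\cT_{g,k}(X,\beta)$ can be defined without a polarization. It consists of the toric quasimaps with semistable domain such that every component with $\deg\wlog=0$ has nonzero class. For projective $X$ this is the stack of \cite{CK}, by Lemma 3.1.3 there.

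\begin{Thm}\label{necessity}
The following are equivalent.
\begin{enumerate}
\item $X$ is projective.
\item For some $(g,k)$ with $2g-2+k\geq0$, the stack $\cT_{g,k}(X,\beta)$ is of finite type for all $\beta$.
\item For some $(g,k)$ with $2g-2+k>0$ and $k>\varrho$, and for all $\beta$, the stack of toric quasimaps to $X$ has an open substack which is proper, Deligne--Mumford, and contains $M_{g,k}(X,\beta)$.
\end{enumerate}
\end{Thm}

Condition (3) allows stable maps, stable quasimaps, and every other open stability condition on the same objects. We first show that certain limits are forced in any such substack.

\begin{Lemma}\label{forced}
Let $\cU$ be a proper Deligne--Mumford open substack of the stack of toric quasimaps to $X$. Let $f:\cC\ra X$ be a family of stable maps over $R$, with $\cC$ semistable. If the generic fiber lies in $\cU$, then so does the special fiber.
\end{Lemma}

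\begin{proof}
The generic fiber extends to a family in $\cU$, on some model $\cC'$. The base points of this family are finitely many nonsingular unmarked points of the special fiber. Let $\cC''$ dominate $\cC$ and $\cC'$. The fiber of $\cC''\ra\cC'$ over a base point is a point or a tail, so it is collapsed in $\cC$ by Lemma \ref{models}(3). Hence the rational map $\cC'\dashrightarrow X$ is regular. By Hartogs' principle the family on $\cC'$ has no base points. Its fibers have finite automorphism groups, so they are stable maps. Since $X$ is separated, stable limits are unique, and this family is $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessity}]
By \cite{CK}, or by Theorem \ref{main}, (1) implies (2) and (3).

Assume that $X$ is not projective. A divisor which is positive on all invariant curves is ample \cite[Theorem 6.3.13]{CLS}, so there is no such divisor. Thus $0$ lies in the convex hull of the classes of the invariant curves. By Carath\'eodory's theorem there are distinct invariant curves $\Gamma_1,\dots,\Gamma_q$, with $q\leq\varrho+1$, and positive integers $a_j$ such that
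$$\gamma_1+\dots+\gamma_q=0,\qquad\gamma_j=a_j[\Gamma_j].$$
Let $\tau_j$ be the cone of $\Gamma_j$, and let $\rho_j',\rho_j''$ be the two rays which complete it to maximal cones. Then $D_{\rho'_j}\cdot\gamma_j=D_{\rho''_j}\cdot\gamma_j=a_j$, while $D_\rho\cdot\gamma_j=0$ for all other $\rho\not\subset\tau_j$. In particular $\gamma_j\neq0$.

\medskip
{\it Failure of {\rm (2)}.} Choose a closed walk along invariant curves which passes through every $\Gamma_j$. Map a chain of rational curves onto this walk, with degree $1+na_j$ on one step along each $\Gamma_j$, and degree one on all other steps. The class does not depend on $n$.

If $(g,k)=(0,2)$, mark the two ends. For other $k\geq1$, mark one end and attach the other to a contracted stable curve of genus $g$ carrying the remaining markings. If $k=0$, attach both ends to a contracted curve of genus $g-1$, or to each other when $g=1$. We get points of one stack $\cT_{g,k}(X,\beta)$ with infinitely many multidegrees.

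\medskip
{\it Failure of {\rm (3)}.} Let $k\geq q$ and fix a nonsingular pointed curve $(C,p_1,\dots,p_k)$ of genus $g$. Choose an integer $e$ greater than all $|D_\rho\cdot\gamma_j|$. The rays of a complete fan satisfy a relation with positive coefficients, so there is a class $\beta$ with $D_\rho\cdot\beta\geq eq+2g$ for all $\rho$. Suppose that $\cU$ is a substack as in (3) for this $\beta$.

Let $S_0$ be the family of maps $C\ra X$ of class $\beta$ which send $p_j$ into $\Gamma_j$ for $j\leq q$. For $n\geq1$, let $S_n$ be the family obtained from $S_0$ by attaching at each such $p_j$ a cover $\PP^1\ra\Gamma_j$ of degree $na_j$, and moving the $j$-th marking to this $\PP^1$. All these are stable maps of class $\beta$ with semistable domain.

The family $S_0$ is parametrized by an open subset of a vector bundle over a product of Jacobians. The family $S_n$ is parametrized by a locally trivial bundle over it with irreducible fibers. So each $S_n$ is irreducible. By Lemma \ref{forced}, if $\cU$ meets $S_n$ then it contains $S_n$. We have $S_0\subset\cU$, and we will show that $S_n\subset\cU$ implies $S_{n+1}\subset\cU$. Then $\cU$ contains infinitely many multidegrees, a contradiction.

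Choose a $\GG$-bundle of class $\beta$ on $C$, with line bundles $\overline L_\rho$. Near each $p_j$, $j\leq q$, trivialize it and choose a local coordinate $z$. There are sections $u_\rho\in H^0(C,\overline L_\rho)\ot R$ which near $p_j$ satisfy, modulo $z^e$,
$$u_{\rho_j'}\equiv z^{a_j},\qquad u_{\rho_j''}\equiv\varpi^{a_j},\qquad u_\rho\equiv0\;\;(\rho\subset\tau_j),\qquad u_\rho\equiv1\;\;\text{(all other $\rho$)}.$$
The bundles $\overline L_\rho(-e\sum_{j\leq q}p_j)$ are globally generated, and the complement of $X$ in $[\CC^{\Sigma(1)}/\GG]$ has codimension at least two. For a general choice of the $u_\rho$, their reductions modulo $\varpi$ therefore have no base points outside $p_1,\dots,p_q$.

Blow up $C\times\mathrm{Spec}(R)$ at these $q$ points of the special fiber, with exceptional curves $E_j$. Regard $u_\rho$ as a section of
$$\overline L_\rho\Big(-\sum_j(D_\rho\cdot\gamma_j)E_j\Big).$$
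On $E_j$, which has homogeneous coordinates $z$ and $\varpi$, the sections restrict to $z^{a_j}$, $\varpi^{a_j}$, $0$ and $1$ respectively. So the family has no base points, and $E_j$ covers $\Gamma_j$ with degree $a_j$. Its generic fiber lies in $S_0$. Its special fiber lies in $S_1$, because $\sum\gamma_j=0$. By Lemma \ref{forced}, $S_1\subset\cU$.

Now let $n\geq1$ and $S_n\subset\cU$. In the family just constructed, the $j$-th marking maps to one fixed point of $\Gamma_j$. Attach there a constant family of covers of $\Gamma_j$ of degree $na_j$. The generic fiber is now in $S_n$, so the special fiber lies in $\cU$ by Lemma \ref{forced}. At each $p_j$ this fiber has a chain of two covers of $\Gamma_j\cong\PP^1$. Each chain can be smoothed as a map to $\Gamma_j$, keeping the image of the attaching point fixed. Since $\cU$ is open, it meets $S_{n+1}$, and so it contains $S_{n+1}$.
\end{proof}

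\begin{Rmk}
$(a)$ The stack $[\CC^{\Sigma(1)}/\GG]$ is smooth, its good moduli space is a point, and $X$ is a proper open substack of it. Theorem \ref{necessity} thus shows that the properness theorem of \cite{DI} needs its hypothesis that the open substack is the semistable locus of a line bundle, even for a smooth ambient stack.

$(b)$ Theorem \ref{main} does not extend from varieties to algebraic spaces. Hironaka's smooth proper algebraic space \cite[Appendix B, Example 3.4.2]{Ha} contains a smooth rational curve homologous to zero. The maps to this curve form a closed substack of $M_{g,k}(X,0)$, on which the covering degree is locally constant and unbounded. So $M_{g,k}(X,0)$ is not an open substack of any stack of finite type.
\end{Rmk}

\begin{thebibliography}{ABKS}

\bibitem[AV]{AV} D. Abramovich and A. Vistoli, {\it Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

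\bibitem[ABKS]{ABKS} Y. An, M. Baker, G. Kuperberg and F. Shokrieh, {\it Canonical representatives for divisor classes on tropical curves and the matrix-tree theorem}, Forum Math. Sigma 2 (2014), e24.

\bibitem[BF]{BF} K. Behrend and B. Fantechi, {\it The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

\bibitem[Bo]{Bo} M. Borelli, {\it Divisorial varieties}, Pacific J. Math. 13 (1963), 375--388.

\bibitem[Ca]{Ca} L. Caporaso, {\it A compactification of the universal Picard variety over the moduli space of stable curves}, J. Amer. Math. Soc. 7 (1994), 589--660.

\bibitem[CCK]{CCK} D. Cheong, I. Ciocan-Fontanine and B. Kim, {\it Orbifold quasimap theory}, Math. Ann. 363 (2015), 777--816.

\bibitem[CK]{CK} I. Ciocan-Fontanine and B. Kim, {\it Moduli stacks of stable toric quasimaps}, Adv. Math. 225 (2010), 3022--3051; arXiv:0908.4446.

\bibitem[CKM]{CKM} I. Ciocan-Fontanine, B. Kim and D. Maulik, {\it Stable quasimaps to GIT quotients}, J. Geom. Phys. 75 (2014), 17--47.

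\bibitem[CLS]{CLS} D. Cox, J. Little and H. Schenck, {\it Toric varieties}, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.

\bibitem[DI]{DI} A. Di Lorenzo and G. Inchiostro, {\it Stable maps to quotient stacks with a properly stable point}, arXiv:2411.16141.

\bibitem[FTT]{FTT} E. Frenkel, C. Teleman and A. J. Tolland, {\it Gromov--Witten gauge theory}, Adv. Math. 288 (2016); arXiv:0904.4834.

\bibitem[FP]{FP} W. Fulton and R. Pandharipande, {\it Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem[Ha]{Ha} R. Hartshorne, {\it Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem[Hau]{Hau} J. Hausen, {\it Equivariant embeddings into smooth toric varieties}, Canad. J. Math. 54 (2002), 554--570.

\bibitem[Kn]{Kn} F. Knudsen, {\it The projectivity of the moduli space of stable curves, II}, Math. Scand. 52 (1983), 161--199.

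\bibitem[Ko]{Ko} J. Koll\'ar, {\it Lectures on resolution of singularities}, Ann. of Math. Stud. 166, Princeton Univ. Press, 2007.

\bibitem[LMB]{LMB} G. Laumon and L. Moret-Bailly, {\it Champs alg\'ebriques}, Springer, 2000.

\bibitem[Liu]{Liu} Q. Liu, {\it Stable reduction of finite covers of curves}, Compos. Math. 142 (2006), 101--118.

\bibitem[OS]{OS} T. Oda and C. S. Seshadri, {\it Compactifications of the generalized Jacobian variety}, Trans. Amer. Math. Soc. 253 (1979), 1--90.

\bibitem[RG]{RG} M. Raynaud and L. Gruson, {\it Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem[Su]{Su} H. Sumihiro, {\it Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\bibitem[We]{We} R. Webb, {\it The moduli of sections has a canonical obstruction theory}, Forum Math. Sigma 10 (2022).

\end{thebibliography}

\end{document}
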